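\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathcal F}}
\newcommand{\PSD}{{\rm PSD}}

\begin{document}

\title{Perfect separation dimension of complete graphs via betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The perfect separation dimension of a graph is the least size of a nonempty family of vertex orders in which all pairs of disjoint edges are separated equally often. Yuster proved that for $K_n$ it lies between $n/2-1$ and $n(\log n)^{1+o(1)}$. We give a short proof of both bounds, with the upper bound sharpened to $O(n\log n)$. The main point is that perfect separation, a condition on four vertices, follows by double counting from a condition on three: that each vertex of a triple lies between the other two in one third of the orders.
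\end{abstract}

\section{Introduction}

A total order of the vertices of a graph {\em separates} two disjoint edges if both ends of one of them come before both ends of the other. The {\em separation dimension} of the graph is the least number of orders needed to separate every pair of disjoint edges. It was introduced by Basavaraju et al.\ \cite{BCG}, who showed that for $K_n$ it is $\Theta(\log n)$. Yuster \cite{Y21} proposed the following exact version. As in his paper, families of orders are multisets, and their members are counted with repetition.

\begin{definition}[perfect separation dimension]
A family of total orders of $V(G)$ is a {\em perfect separating family} of $G$, with {\em multiplicity} $\lambda\ge 1$, if every two disjoint edges are separated by exactly $\lambda$ of its members. The least size of such a family is denoted by $\PSD(G)$.
\end{definition}

The main theorem of \cite{Y21} states that $n/2-1\le \PSD(K_n)\le n(\log n)^{1+o(1)}$ for $n\ge4$. We prove it in a slightly stronger form.

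\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that for every $n\ge 4$,
$$
n/2-1\le \PSD(K_n)\le Cn\log n\,.
$$
\end{theorem}

Let us describe where the simplification lies and what is borrowed. The upper bound in \cite{Y21} starts from {\em perfect $3$-sequence covering arrays}, which are families that arrange every triple in each of the six ways equally often. Such arrays of nearly linear size were constructed from affine planes by Tarui, Itoh and Takei \cite{TIT}, in the language of min-wise independence, and by Yuster \cite{Y20}; see Iurlano \cite{Iur} for the connection. In \cite{Y21}, a variant of the recursion of \cite{Y20} is shown to preserve the covering property and perfect separation simultaneously. Most of the work goes into following four vertices through the plane. They can meet a parallel class in seven ways, these combine into eight configurations, and each configuration is checked to give the same total.

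We show that this analysis can be dropped altogether. Call a family {\em fair} if each element of every triple is the middle one equally often. Lemma \ref{l:count} says that {\em every} fair family is a perfect separating family, however it was constructed. In particular, so is every perfect $3$-sequence covering array. The proof is a double count of the endpoints of two intervals. (A related fact is familiar in statistics: Lehmann's two-sample statistic, which counts separated quadruples, can be written in terms of ranks \cite{Leh,Sun}.)

It remains to construct a small fair family. For this we use the recursion of \cite{Y20}, for which we give a complete proof. The proof is short because only the middle element of a triple has to be followed. The removal of the $o(1)$ from the exponent comes merely from solving the same recurrence more carefully, and the prime number theorem replaces the theorem of Baker, Harman and Pintz \cite{BHP} used in \cite{Y21}. The lower bound uses the Fisher-type argument of \cite{Y21}, with a direct choice of the reference edge in place of the analysis of extremal pairs. We do not settle Yuster's question of whether $\PSD(K_n)$ is linear.

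Section 2 proves the upper bound of Theorem \ref{t:main}, and Section 3 proves the lower bound.

\section{Constructing a perfect separating family from triples}

We write $[n]=\{1,\ldots,n\}$, and logarithms are natural.

\begin{definition}[fair family]
A nonempty family $\F$ of total orders of a set is {\em fair} if for all distinct elements $x,y,z$, exactly $|\F|/3$ members of $\F$ place $x$ between $y$ and $z$. For $n\ge3$, let $f(n)$ be the least size of a fair family on $n$ elements.
\end{definition}

The family of all $n!$ orders is fair, so $f(n)$ is finite. Deleting an element from all orders preserves fairness, so $f$ is nondecreasing.

\begin{lemma}\label{l:count}
For $n\ge4$, every fair family $\F$ on $[n]$ is a perfect separating family of $K_n$. Hence $\PSD(K_n)\le f(n)$.
\end{lemma}
\begin{proof}
Fix disjoint edges $ab$ and $cd$. In a given order, call an end of either edge {\em covered} if it lies between the ends of the other edge. Viewed as intervals, the two edges are disjoint, crossing or nested, as in
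$$
a\,b\,c\,d\,,\qquad a\,\underline{c}\,\underline{b}\,d\,,\qquad a\,\underline{c}\,\underline{d}\,b\,,
$$
where the covered ends are underlined. So an order has no covered ends if it separates the edges, and exactly two otherwise. By fairness, each of the four ends is covered in $|\F|/3$ orders. If $s$ members of $\F$ separate the edges, then
$$
2(|\F|-s)=4\cdot\frac{|\F|}{3}\,.
$$
Thus $s=|\F|/3$, which is positive and does not depend on the edges.
\end{proof}

The next lemma is the recursive step. Its construction is that of \cite[Lemma 3.2]{Y20}.

\begin{lemma}\label{l:square}
If $q\ge3$ is prime, then $f(q^2)\le 2(q+1)f(q)$.
\end{lemma}
\begin{proof}
Let $\F$ be a fair family on $[q]$ of size $m=f(q)$. We construct orders of the plane ${\mathbb F}_q^2$. Its lines have $q+1$ directions, and the lines of any one direction partition the plane into $q$ sets of size $q$.

For each direction, write the points in a $q\times q$ array whose rows are the lines of that direction. For each $\sigma\in\F$, rearrange both the rows and the columns in the order $\sigma$. Then read the array row by row from the top in two ways: once with all rows read from left to right, and once with all rows read from right to left. This gives $2m$ orders for each direction, and $2(q+1)m$ in total.

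Fix distinct points $x,y,z$. Among the $2m$ orders of one direction, the number that place $x$ between $y$ and $z$ is as follows.
\begin{enumerate}
\item[(i)] It is $2m/3$ if the points lie in three different rows or all in one row. Indeed, the middle point is then the one whose row index, or respectively column index, is the middle one in $\sigma$, and $\F$ is fair.
\item[(ii)] It is $m$ if $x$ shares its row with exactly one of $y,z$. The two readings interchange the two points in that row and keep the third point on the same side of them, so exactly one reading has $x$ in the middle.
\item[(iii)] It is $0$ if $y$ and $z$ share a row that does not contain $x$.
\end{enumerate}
If $x,y,z$ are collinear, then (i) applies to every direction. Otherwise it applies to all but the three distinct directions of $xy$, $xz$ and $yz$, and these contribute $m+m+0=3\cdot 2m/3$. Either way the total is $(q+1)\cdot 2m/3$, which is one third of all the orders.
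\end{proof}

To solve the recurrence we use the prime number theorem in the following classical form: the number of primes up to $x$ is $x/\log x+O(x/\log^2x)$ (see \cite[Chapter 6]{MV}). Between $x$ and $x+Ax/\log x$ the main term grows by $(A+o(1))x/\log^2x$, which exceeds the error terms if $A$ is a large enough constant. Hence the least prime $q\ge x$ satisfies
\begin{equation}\label{e:prime}
q=x\left(1+O(1/\log x)\right).
\end{equation}

\begin{lemma}\label{l:solve}
$f(n)=O(n\log n)$.
\end{lemma}
\begin{proof}
Put $R(n)=f(n)/(n\log n)$, and let $q$ be the least prime with $q\ge\sqrt n$. By (\ref{e:prime}), both $q(q+1)/n$ and $2\log q/\log n$ are $1+O(1/\log n)$. Also, $f(n)\le f(q^2)\le 2(q+1)f(q)$ for $n \ge 5$ by Lemma \ref{l:square}. So there are constants $K>0$ and $n_0\ge 5$ such that for all $n>n_0$ we have $3\le q\le n^{2/3}$ and
$$
R(n)\le \frac{q(q+1)}{n}\cdot\frac{2\log q}{\log n}\cdot R(q)\le e^{K/\log n}R(q)\,.
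$$
Since $3/\log n\le 2/\log q$, it follows that
$$
e^{2K/\log n}R(n)\le e^{2K/\log q}R(q)\,.
$$
By induction, $e^{2K/\log n}R(n)$ never exceeds its maximum over $3\le n\le n_0$. Hence $R$ is bounded.
\end{proof}

Lemmas \ref{l:count} and \ref{l:solve} give the upper bound of Theorem \ref{t:main}. We note that adding the reverse of every member of a fair family produces a perfect $3$-sequence covering array. So, as in \cite{Y21}, the perfect separating family may be taken to be such an array as well.

\section{A lower bound from one edge}

The following lemma completes the proof of Theorem \ref{t:main}.

\begin{lemma}\label{l:lower}
For $n\ge4$, every perfect separating family $\F$ of $K_n$ has at least $n/2-1$ members.
\end{lemma}
\begin{proof}
Let $\lambda$ be the multiplicity of $\F$. Pick any $\tau\in\F$, and let $u,v$ be its second and third vertices. For each of the $n-2$ other vertices $w$, define a subset of $\F\times\{-,+\}$ by
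$$
S_w=\{(\sigma,-): w \text{ precedes both } u,v \text{ in }\sigma\}\ \cup\ \{(\sigma,+): w \text{ follows both } u,v \text{ in }\sigma\}\,.
$$
For $w\ne w'$, the elements of $S_w\cap S_{w'}$ correspond to the orders separating $ww'$ from $uv$, so $|S_w\cap S_{w'}|=\lambda$.

In $\tau$ the vertices $u,v$ are consecutive, and neither is first or last. Thus every $w$ lies on one side of them in $\tau$, and some $w'$ lies on the other side. Then $S_w\not\subseteq S_{w'}$, so $|S_w|>\lambda$. Consequently, for real numbers $c_w$ that are not all zero, the characteristic vectors ${\bf 1}_{S_w}$ satisfy
$$
\Big\|\sum_w c_w{\bf 1}_{S_w}\Big\|^2=\lambda\Big(\sum_w c_w\Big)^2+\sum_w\big(|S_w|-\lambda\big)c_w^2>0\,.
$$
These $n-2$ vectors are therefore linearly independent in ${\mathbb R}^{2|\F|}$, and $n-2\le 2|\F|$.
\end{proof}

\end{document}
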